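\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\def\bP{\mathbf{P}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bK{\mathbf{K}}
\def\bM{\mathbf{M}}
\def\sF{\mathscr{F}}
\def\sG{\mathscr{G}}
\def\sA{\mathscr{A}}
\def\sL{\mathscr{L}}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Markov processes as traces of Feller diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ray-Knight compactification turns a right process into a Ray process, whose branching points may prevent it from being Feller. Li showed that among birth and death processes this happens only for Doob processes. For general Markov chains it happens even in the absence of explosion, and no change of topology repairs it.

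We show that a time change removes the obstruction. Every Borel right process is obtained from a Feller process with continuous paths on a compact metric space by deleting the time spent outside a closed set. This holds for all starting points, and reversibility is preserved. Moreover, a right process has a Feller compactification after an invertible time change if and only if its filtration is quasi-left-continuous. In particular, every Hunt process is, up to an invertible time change and a Borel isomorphism, the restriction of a Feller process to an absorbing set. For a given initial law, the time change can be chosen absolutely continuous, and equal to the identity on a prescribed bounded interval with probability close to one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SEC1}

Let $X=(X_t)_{t\geq 0}$ be a Borel right process on a Lusin space $E$, a \emph{right process} for short. The cemetery, if there is one, is counted as an ordinary absorbing state, so that all our processes are conservative. This class contains the Hunt processes, as well as realizations of all standard transition matrices on a countable set. A \emph{Feller process} on a compact metric space $\bK$ is a c\`adl\`ag Markov process whose semigroup acts on $C(\bK)$ and is strongly continuous there. It is a \emph{Feller diffusion} if its paths are almost surely continuous for every starting point. Our question is how much more general the right processes are than the Feller processes.

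The classical answer is due to Ray \cite{R59} and Knight \cite{K65}. After a change of topology and the addition of points, $X$ becomes a \emph{Ray process} on a compact space. A Ray process is Feller exactly when it has no \emph{branching points}, that is, no points from which it is displaced at time zero. In the symmetric setting, Fukushima's strongly regular representation \cite{F71} likewise yields a Ray resolvent. For birth and death processes with a regular or exit boundary, Li \cite{L22} determined when the last step from Ray to Feller can be taken. The compactification adds the single point $\infty$, and it is Feller unless $X$ is a Doob process, which restarts with a fixed distribution after each explosion. He later showed in \cite{L24} that every such birth and death process is a time change of a Feller's Brownian motion, that is, of a Brownian motion on a half-line which may jump from the origin.

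These results rest on the explicit form of the resolvent, and the dichotomy fails for other chains. In work on a problem of Aldous, Zhang \cite{Z26} recently exhibited a reversible non-explosive chain that is Feller in no locally compact topology. The closest general result known to us is that of Meyer \cite{M75}, who slows down a Ray process at its branching points and thereby turns them into stable states. This does not suffice for the Feller property. Indeed, Zhang's chain never approaches a branching point in finite time, so that Meyer's procedure leaves it unchanged.

In this paper we answer the question for all right processes, up to time change. There are two main results.
\begin{itemize}
\item[(a)] Every right process is the \emph{trace} of a Feller diffusion on a closed set (Theorem~\ref{THMA}). Thus the branching points and the jumps can be removed together, and $X$ is recovered by deleting excursions.
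\item[(b)] A right process has a Feller compactification after an invertible time change if and only if its filtration is quasi-left-continuous (Theorem~\ref{THMB}). This is a converse to the basic theorem that Feller processes are Hunt processes, and it is a general form of Li's dichotomy. The time change may be taken arbitrarily small.
\end{itemize}
No reference measure, duality or regularity of the semigroup is assumed, and neither statement has an exceptional set of starting points.

Statement (a) may be viewed as a Markovian counterpart of Monroe's theorem \cite{Mo78} that semimartingales are time-changed Brownian motions. Particular jump processes have long been realized as traces of diffusions. This was done for symmetric stable processes by Molchanov and Ostrovskii \cite{MO69}, whose construction is the probabilistic form of the Caffarelli-Silvestre extension \cite{CS07}. It was later done for certain subordinate diffusions and for L\'evy processes with completely monotone jumps; see \cite{AH21} and the survey \cite{Kw24}. Those works prescribe the geometry of the extension, and this restricts the traces that occur. We allow any trace, and in return our compact space is abstract.

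Several of our tools are borrowed. The potential kernel of an excessive function is studied in \cite{A69}. Summing a sequence of potentials is the standard way to attach a Feller semigroup to an axiomatic potential theory, where continuity is part of the axioms; see \cite{M63, BH86}. Weighted sums of additive functionals serve as clocks in \cite{CJ81}. Replacing a jump by a segment goes back to the cable systems of \cite{V85} and to Walsh's Brownian motion \cite{W78}. What is new is, first, a compactification that is stable under the potential kernels of all the functions defining it, so that the topology and the clock can be chosen together. The second new ingredient is a cable construction for an arbitrary Feller process.

Section~\ref{SEC2} states the results and explains the ideas. Section~\ref{SEC3} constructs the compactification and the clock. Sections~\ref{SEC4} and \ref{SEC5} treat invertible time changes. Section~\ref{SEC6} represents a right process as a trace of a Feller process, and Section~\ref{SEC7} represents a Feller process as a trace of a diffusion. The classical results that we use are stated in Appendix~\ref{APPA}.

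\subsection*{Notations}
The laws, semigroup and resolvent of $X$ are $\bP_x$, $P_t$ and $R_\alpha$, and $(\sF_t)$ is its augmented natural filtration. We write $\|\cdot\|$ for the supremum norm and for operator norms, and $\mu(f)$ for $\int f\,d\mu$. A set is \emph{absorbing} if the process started in it a.s. never leaves it. Additive functionals are positive, and ``CAF'' stands for a finite continuous additive functional.

\section{Main results and heuristics}\label{SEC2}

\subsection{Traces of Feller diffusions}

Let $Z$ be a Feller process on a compact metric space $\bM$ and let $\bK\subset\bM$ be closed. Put
\begin{equation}\label{eq:trace}
C_t:=\int_0^t 1_{\bK}(Z_s)\,ds,\qquad \tau_t:=\inf\{s: C_s>t\}.
\end{equation}
When $C_\infty=\infty$ a.s., the right continuous $\bK$-valued process $(Z_{\tau_t})_{t\geq0}$ is called the \emph{trace} of $Z$ on $\bK$. Every assertion about a trace includes the assertion that $C_\infty=\infty$.

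\begin{theorem}\label{THMA}
Let $X$ be a right process on $E$. There exist a Feller diffusion $Z$ on a compact metric space $\bM$, a closed set $\bK\subset \bM$ and a Borel injection $\iota:E\to\bK$ with the following property. For every $x\in E$, the process $\iota(X)$ is $\bP_x$-a.s. c\`adl\`ag, and it has the law of the trace on $\bK$ of $Z$ started at $\iota(x)$. Furthermore:
\begin{itemize}
\item[(1)] If $X$ is symmetric with respect to a finite measure $\pi$, then $Z$ is symmetric with respect to a finite measure whose restriction to $\bK$ is $\pi\circ\iota^{-1}$.
\item[(2)] If $X$ is a Feller process on a compact metric space $E$, then $\iota$ can be taken to be a homeomorphism onto $\bK$.
\end{itemize}
\end{theorem}

\subsection{Feller compactifications}

Taking a trace loses information. We next ask when a time change that can be undone is enough. A \emph{clock} is a strictly increasing CAF $A$ with $A_\infty=\infty$. The time change of $X$ by $A$ is $\check X_t:=X_{A^{-1}(t)}$.

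\begin{definition}
(1) We say that $X$ has a \emph{Feller compactification} if there exist a Feller process $Y$ on a compact metric space $\bK$ and a Borel injection $\iota: E\to \bK$ with dense image such that, under each $\bP_x$, the process $\iota(X)$ is a.s. c\`adl\`ag and has the law of $Y$ started at $\iota(x)$.

(2) We call $X$ \emph{special} if, under each $\bP_x$, the variable $X_T$ is $\sF_{T-}$-measurable for every bounded predictable time $T>0$.
\end{definition}

The second condition is the usual quasi-left-continuity of the filtration; see \cite[\S13]{G75}. Hunt processes are special, because for them $X_T=X_{T-}$. A Doob process with a non-degenerate return distribution is not special.

\begin{theorem}\label{THMB}
For a right process $X$, the following are equivalent:
\begin{itemize}
\item[(1)] $X$ is special;
\item[(2)] The time change of $X$ by some clock has a Feller compactification;
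\item[(3)] For every $\eps>0$ there is a CAF $B$ with $\sup_{x}\bE_x\int_0^\infty e^{-t}dB_t\leq\eps$ such that the time change of $X$ by $t+B_t$ has a Feller compactification.
\end{itemize}
\end{theorem}

The functional $B$ may be singular. For a Markov chain, it might create a sojourn at the boundary. The next result avoids this. It also shows that a special process coincides with a Feller process for a long time with high probability, much as in Lusin's theorem.

\begin{theorem}\label{THMC}
Let $X$ be special, let $\mu$ be a probability measure on $E$ and let $\eps>0$. There exist an absorbing Borel set $E_0$ with $\mu(E_0)=1$ and a Borel function $g:E_0\to[1,\infty)$ with $R_1(g-1)\leq \eps$ on $E_0$ such that, for $A_t:=\int_0^t g(X_s)ds$,
\begin{itemize}
\item[(1)] the time change by $A$ of $X$ restricted to $E_0$ has a Feller compactification;
\item[(2)] $\bP_\mu(A_t=t\text{ for all }t\leq 1/\eps)\geq 1-\eps$.
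\end{itemize}
If $R_1(x,\cdot)\ll \mu R_1$ for every $x\in E$, then one can take $E_0=E$.
\end{theorem}

We do not know whether $E_0=E$ is always possible here. For the Hunt process of a regular Dirichlet form on $L^2(m)$, this time change keeps the energy and replaces $m$ by the equivalent measure $g\cdot m$; see \cite[\S5.2]{CF12}.

\subsection{Comparison with birth and death processes}

Let $I$ be countable and let $(p_{ij}(t))$ be an honest standard transition matrix on $I$ whose density matrix $Q=(q_{ij})$ has a finite diagonal. By a \emph{$Q$-process} we mean a right process on a space $E\supset I$ that has this transition matrix and satisfies $R_1(x,I)=1$ for all $x\in E$. The Ray-Knight compactification provides one; see \cite[Chapter 9]{CW05}. Nothing is assumed about the graph of $Q$, the size of its boundary or the behaviour after explosion.

\begin{corollary}\label{CORD}
A $Q$-process is special if and only if there are constants $g_i\geq 1$, $i\in I$, such that $\int_0^t g_{X_s}ds$ is a clock and the time-changed process has a Feller compactification. This process is then a Markov chain on $I$ with density matrix $(q_{ij}/g_i)$.
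\end{corollary}

For birth and death processes other than Doob processes, \cite[Corollary 5.2]{L22} says that $g\equiv1$ will do when $\infty$ is regular or an exit. In general $g$ cannot even be bounded.

\begin{remark}\label{RM}
The following is a variant of the example in \cite{Z26}. Let $I=\{a,b\}\cup\{1,2,\dots\}$, with jump rates $q_{na}=q_{nb}=n$ and $q_{an}=q_{bn}=2^{-n}$. This chain is reversible and non-explosive, and it is a Hunt process on $I$. Suppose that it has a Feller compactification with semigroup $\bar P_t$, and let $z$ be a limit point of $\iota(n)$ as $n\to\infty$. The holding time at $n$ tends to $0$, so
\[
\bar P_t(z,\cdot)=\tfrac12\bar P_t(\iota(a),\cdot)+\tfrac12\bar P_t(\iota(b),\cdot),\quad t>0.
\]
Letting $t\downarrow0$ gives $\delta_z=\frac12(\delta_{\iota(a)}+\delta_{\iota(b)})$, which is absurd. The same argument applies after a time change with bounded $g$.
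\end{remark}

\subsection{Ideas of the constructions}

In this example, a bounded supermedian function $p$ loses a fixed amount on average in an arbitrarily short time, if the starting point is chosen suitably. This is what destroys strong continuity. The loss is recorded by the additive functional $A^p$ in the Doob-Meyer decomposition of $p(X)$. If a new clock dominates $\eps A^p$, then $A^p$ grows by at most $t/\eps$ in new time $t$, uniformly in the starting point. A single clock can do this for countably many $p$. The difficulty is that the new clock has a new resolvent, which asks for a new compactification, and so for new functions $p$. We break the circle by making the Ray cone stable under the potential kernel of every $A^p$ before choosing the clock.

To obtain a trace, we let the additional time be spent on an interval attached to the current state. This makes sense also when $A^p$ has jumps, that is, when $X$ branches.

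Finally, a jump from $x$ to $y$ is replaced by a Brownian passage along a segment $\{(x,y,s):0\leq s\leq1\}$. Unsuccessful passages are needed too, or the strong Markov property would fail. Formally, if the given process has generator $L$ and jump kernel $N$, the new generator at $x$ is
\[
Lu(x)+\int N(x,dy)\big[\partial_su(x,y,0)-(u(y)-u(x))\big].
\]
The non-local terms cancel. We give a meaning to this expression through the Yosida approximation of $L$.

\section{Potential kernels of Ray processes}\label{SEC3}

From now on $X$ is regarded as a Ray process on its Ray-Knight compactification $\bF$, with set of non-branching points $D\supset E$. We use the facts (R1)--(R4) of Appendix~\ref{APPA}. Left limits $X_{t-}$ are taken in $\bF$, and under $\bP_x$ we put $X_{0-}:=x$. A Borel set $S\subset \bF$ is called \emph{invariant} if, for every $x\in S$, $\bP_x$-a.s. both $X_t$ and $X_{t-}$ belong to $S$ for all $t$. Of course $\bF$ is invariant.

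\begin{lemma}\label{LM31}
If the right process on $E$ is special, then every absorbing Borel subset $S$ of $E$ is invariant.
\end{lemma}
\begin{proof}
Let $x\in S$ and let $T>0$ be bounded and predictable. If $q=R_\alpha f$ with $f$ bounded and Borel, then $q(X)$ is a c\`adl\`ag martingale plus a continuous adapted process. Hence its left limit at $T$ is $\bE_x[q(X_T)|\sF_{T-}]=q(X_T)$. Continuity at $T$ is preserved by sums and minima. By (R3), $r_k(X_{T-})=r_k(X_T)$ for all $k$, so $X_{T-}=X_T\in S$. The section theorem shows that the predictable set $\{X_-\notin S\}$ is evanescent.
\end{proof}

\subsection{The cone of supermedian functions}

Fix an invariant set $S$. In this section functions are defined on $S$, and ``a.s.'' refers to all $\bP_x$ with $x\in S$. A bounded Borel function $f$ is \emph{path-regular} if a.s. $t\mapsto f(X_t)$ is right continuous and has left limit $f(X_{t-})$ at every $t>0$. Such functions form a uniformly closed vector lattice containing the restrictions of $C(\bF)$. Let
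\[
\cS:=\{p\geq0: p\text{ is path-regular and } e^{-t}P_tp\leq p\text{ for all }t\geq0\}.
\]
This convex cone is stable under minima, and contains $1$ and the functions $r_k$ of (R3).

Each $p\in\cS$ is $1$-excessive for the right process on $S\cap D$. Let $A^p$ be the predictable additive functional given by (R4). The process $e^{-t}p(X_t)+\int_0^te^{-s}dA^p_s$ is a martingale. Hence (R2) gives, first at predictable times and then a.s. for all $t>0$ by the section theorem,
\begin{equation}\label{eq:jump}
\Delta A^p_t=(p-P_0p)(X_{t-}).
\end{equation}
We extend \eqref{eq:jump} to $t=0$: under $\bP_x$ the measure $dA^p$ is given an atom of mass $(p-P_0p)(x)$ at $0$. This atom vanishes if $x\in D$. \emph{All time integrals include the point $0$.} Define
\[
W_pf(x):=\bE_x\int_0^\infty e^{-t}f(X_{t-})\,dA^p_t,\quad x\in S.
\]
Then $W_p1=p$, $W_1=R_1$ and
\begin{equation}\label{eq:W0}
W_pf=(p-P_0p)f+P_0W_pf.
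\end{equation}

\begin{lemma}\label{LM32}
\begin{itemize}
\item[(1)] If $p\in\cS$ and $f\geq0$ is bounded and Borel, then $q:=W_pf\in\cS$ and $dA^q_t=f(X_{t-})dA^p_t$. For $p=1$, the same holds for every Borel $f:S\to[0,\infty]$ such that $R_1f$ is bounded.
\item[(2)] If $X$ is symmetric with respect to a finite measure $\pi$ carried by $S\cap D$, then $\pi(W_pq)=\pi(W_qp)$ for all $p,q\in \cS$.
\end{itemize}
\end{lemma}
\begin{proof}
If $f$ is path-regular, then $\sum_kf(X_{kh})1_{(kh,(k+1)h]}(t)\to f(X_{t-})$ boundedly as $h\downarrow0$, for $t>0$. By the Markov property,
\begin{equation}\label{eq:riemann}
W_pf=\lim_{h\downarrow0}\sum_{k\geq0}e^{-kh}P_{kh}\big(f\cdot(p-e^{-h}P_hp)\big)\quad\text{boundedly on }S\cap D.
\end{equation}
Together with \eqref{eq:W0} and a monotone class argument, this shows that $W_p$ is a Borel kernel.

(1) On $S\cap D$, the function $q$ is the $1$-potential of the predictable additive functional $\int f(X_{t-})dA^p_t$. So it is $1$-excessive there, and $q(X)$ is c\`adl\`ag. Since $q\geq P_0q$ by \eqref{eq:W0}, we have $e^{-t}P_tq\leq q$ on $S$. Let $T>0$ be bounded and predictable. The martingale property and (R2) show that the left limit of $q(X)$ at $T$ is
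\[
f(X_{T-})\Delta A^p_T+P_0q(X_{T-}).
\]
By \eqref{eq:jump} and \eqref{eq:W0} this equals $q(X_{T-})$. The section theorem now shows that $q$ is path-regular. The formula for $A^q$ follows from the uniqueness in (R4), and from \eqref{eq:W0} at time $0$. When $p=1$ the functional is continuous, and the same proof applies to unbounded $f$.

(2) The measure $\pi$ is invariant for $P_t$. Integrating \eqref{eq:riemann} gives
\[
\pi(W_pq)=\lim_{h\downarrow0}(1-e^{-h})^{-1}\pi\big(q\cdot(p-e^{-h}P_hp)\big),
\]
which is symmetric in $p$ and $q$.
\end{proof}

\subsection{The compactification and the clock}\label{SEC32}

\begin{definition}
A countable set $\cS_0\subset\cS$ is \emph{saturated} if it contains $1$ and all $r_k$, and is stable under sums, positive rational multiples, minima and the operation $(p,q)\mapsto W_pq$. A sequence $(p_k)$ in $\cS_0$ \emph{controls} $\cS_0$ if $\cS_0$ lies in the uniformly closed linear span of the $p_k$ and of the functions $R_1f$ with $f$ bounded and Borel.
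\end{definition}

By Lemma~\ref{LM32}, saturated sets exist: close under the listed operations in countably many steps. Any enumeration of $\cS_0$ controls $\cS_0$. Other controlling sequences are needed only in Section~\ref{SEC5}.

Fix a saturated set $\cS_0$. The map $\iota(x):=(p(x))_{p\in\cS_0}$ is a Borel injection of $S$ into the compact metrizable space $\prod_{p}[0,\|p\|]$, and $\iota(X)$ is a.s. c\`adl\`ag. Let $\bK$ be the closure of $\iota(S)$, and let $\cC$ be the uniform closure of $\cS_0-\cS_0$. Since
\[
(p-q)\wedge(p'-q')=(p+q')\wedge(p'+q)-(q+q'),
\]
$\cC$ is a vector lattice. By the Stone-Weierstrass theorem, $f\mapsto f\circ\iota$ identifies $C(\bK)$ with $\cC$, together with its norm and order. We use this identification freely. The space $\cC$ is stable under $W_p$ for $p\in\cS_0$, and in particular under $R_1$. Using $R_\alpha=\sum_{n\geq0}(\beta-\alpha)^nR_\beta^{n+1}$ for $0<\alpha<2\beta$, we see that it is stable under every $R_\alpha$.

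Fix also a controlling sequence $(p_k)$ and constants $\eps_k>0$ with $\sum_k\eps_k\|p_k\|<\infty$. Set
\begin{equation}\label{eq:B}
B:=\sum_k\eps_kA^{p_k},\qquad W:=\sum_k\eps_kW_{p_k}.
\end{equation}
Then $W\cC\subset\cC$. The next proposition is the core of the paper.

\begin{proposition}\label{PRO34}
For $\alpha,\kappa>0$ and $f,g\in\cC$, the equation
\begin{equation}\label{eq:main}
v=R_1(v+f-\alpha v)+W(g-\kappa v)
\end{equation}
has a unique solution $v=U_{\alpha,\kappa}(f,g)$ in $\cC$. Moreover:
\begin{itemize}
\item[(1)] $U_{\alpha,\kappa}$ is linear and positive, and $U_{\alpha,\kappa}(\alpha,\kappa)=1$;
\item[(2)] $\|U_{\alpha,\kappa}(\alpha f,\kappa f)-f\|\to0$ as $\alpha\wedge\kappa\to\infty$, for every $f\in\cC$;
\item[(3)] If $dB$ has a.s. no atoms and $A_t:=t+B_t$, then
\[
U_{\alpha,\alpha}(f,f)(x)=\bE_x\int_0^\infty e^{-\alpha A_t}f(X_t)\,dA_t.
\]
\end{itemize}
\end{proposition}
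\begin{proof}
Let $\Gamma_t:=\alpha t+\kappa B_t$, with $\Gamma_{0-}=0$ and continuous part $\Gamma^c$, and put
\[
\Lambda_t:=e^{-\Gamma^c_t}\prod_{0\leq s\leq t}(1+\Delta\Gamma_s)^{-1},\qquad\Lambda_{0-}:=1.
\]
This decreasing process is predictable, $\Lambda_t\leq e^{-\alpha t}$, and $d\Lambda_t=-\Lambda_t\,d\Gamma_t$. For bounded Borel $f,g$ define
\begin{equation}\label{eq:U}
U_{\alpha,\kappa}(f,g)(x):=\bE_x\int_0^\infty\Lambda_t\big(f(X_t)\,dt+g(X_{t-})\,dB_t\big).
\end{equation}

We first prove an identity. Suppose that $v,\varphi,\psi_k$ are bounded Borel functions with $\sum_k\|p_k\|\|\psi_k\|<\infty$ and
\[
v=R_1(v+\varphi)+\sum_kW_{p_k}\psi_k.
\]
Put $dV_t:=\varphi(X_t)dt+\sum_k\psi_k(X_{t-})dA^{p_k}_t$, with $V_{0-}=0$. We claim that
\begin{equation}\label{eq:FK}
v(x)=U_{\alpha,\kappa}(\alpha v,\kappa v)(x)+\bE_x\int_0^\infty\Lambda_t\,dV_t.
\end{equation}
By Lemma~\ref{LM32}, $v$ is path-regular. By the Markov property,
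\[
e^{-t}v(X_t)+\int_0^te^{-s}\big(v(X_s)ds+dV_s\big)
\]
is a $\bP_x$-martingale with mean $v(x)$. Integrating by parts, $M_t:=v(X_t)-v(x)+V_t$ is a local martingale with $\bE_xM_0=0$. It is a martingale, as its supremum on bounded intervals is integrable. Applied to $v=p_k$, this gives $\bE_xA_t^{p_k}\leq(1+t)\|p_k\|$, so that $\bE_x\int_0^\infty e^{-\alpha t}|dV_t|<\infty$. Since $\Lambda$ is predictable and of finite variation,
\[
\Lambda_tv(X_t)-v(x)=\int_0^t\Lambda_s\,dM_s-\int_0^t\Lambda_s\,dV_s-\int_0^t\Lambda_sv(X_{s-})\,d\Gamma_s,
\]
where $M_{0-}=0$. This formula shows that the stochastic integral has an integrable supremum. Its initial value $\Lambda_0M_0$ has mean zero because $\Lambda_0$ is deterministic. Taking expectations and letting $t\to\infty$ proves \eqref{eq:FK}.

Next we solve \eqref{eq:main}. The choice $v=1$, $\varphi=\psi_k=0$ in \eqref{eq:FK} gives $U_{\alpha,\kappa}(\alpha,\kappa)=1$. Hence
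\begin{equation}\label{eq:bound}
\|U_{\alpha,\kappa}(f,g)\|\leq\max(\|f\|/\alpha,\|g\|/\kappa).
\end{equation}
If $v$ solves \eqref{eq:main}, then \eqref{eq:FK} with $\varphi=f-\alpha v$ and $\psi_k=\eps_k(g-\kappa v)$ shows that $v$ is given by \eqref{eq:U}. This proves uniqueness. For $\alpha=1$ and $\kappa\|W\|<1$, the equation reads $(I+\kappa W)v=R_1f+Wg$, and a Neumann series solves it in $\cC$. Suppose that for some $(\alpha,\kappa)$ it is solvable in $\cC$ for all $f,g\in\cC$. If $0<\alpha'<2\alpha$ and $0<\kappa'<2\kappa$, then
\[
v\mapsto U_{\alpha,\kappa}\big(f+(\alpha-\alpha')v,\ g+(\kappa-\kappa')v\big)
\]
is a strict contraction of $\cC$ by \eqref{eq:bound}. Its fixed point solves \eqref{eq:main} for $(\alpha',\kappa')$. Every pair of parameters is reached in finitely many such steps. Now (1) and (3) are clear from \eqref{eq:U}.

Finally we prove (2). By \eqref{eq:bound}, the bounded Borel functions $v$ such that $U_{\alpha,\kappa}(\alpha v,\kappa v)\to v$ uniformly form a closed linear space. Since $d\Gamma\geq\kappa\eps_k\,dA^{p_k}$ and $\int_0^\infty\Lambda\,d\Gamma=1$, \eqref{eq:FK} yields
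\[
\|p_k-U_{\alpha,\kappa}(\alpha p_k,\kappa p_k)\|\leq\frac{\|p_k\|}{\alpha}+\frac1{\eps_k\kappa}.
\]
For $v=R_1f$ we take $\varphi=f-v$ and $\psi_k=0$, and obtain the bound $2\|f\|/\alpha$. As $(p_k)$ controls $\cS_0$, the space in question contains $\cC$.
\end{proof}

\section{Special processes}\label{SEC4}

We shall identify processes by their resolvents. Let $\bK$ be a compact metric space, let $z\in\bK$, and let $(R_\alpha)_{\alpha>0}$ be operators on $C(\bK)$. A right continuous $\bK$-valued process $\xi$, adapted to a filtration $(\sG_t)$, is called an \emph{$(R_\alpha,z)$-process} if
\[
\bE\Big[\int_0^\infty e^{-\alpha s}f(\xi_{t+s})ds\,\Big|\,\sG_t\Big]=R_\alpha f(\xi_t),\qquad \bE R_\alpha f(\xi_0)=R_\alpha f(z)
\]
for all $t\geq0$, $\alpha>0$ and $f\in C(\bK)$.

\begin{lemma}\label{LM41}
Any two $(R_\alpha,z)$-processes have the same law.
\end{lemma}
\begin{proof}
Successive conditioning gives
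\[
\int_{[0,\infty)^n}\bE\prod_{i=1}^ne^{-\alpha_is_i}f_i(\xi_{s_1+\dots+s_i})\,ds=R_{\alpha_1}\big(f_1R_{\alpha_2}(f_2\cdots R_{\alpha_n}f_n)\big)(z).
\]
Uniqueness of Laplace transforms and right continuity determine the finite-dimensional distributions.
\end{proof}

\begin{proposition}\label{PRO42}
In the setting of Section~\ref{SEC32}, assume that $S\subset D$. Then $B$ is a CAF, and the time change of $X$ on $S$ by $A_t=t+B_t$ has a Feller compactification on $\bK$.
\end{proposition}
\begin{proof}
Since $P_0p=p$ on $S$, each $A^p$ is continuous by \eqref{eq:jump}. So is their a.s. finite sum $B$. The time-changed process $\check X$ is strong Markov, and by Proposition~\ref{PRO34}~(3) its resolvent is $\check R_\alpha f=U_{\alpha,\alpha}(f,f)$ for $f\in\cC$. By the same proposition, $(\check R_\alpha)$ is a Markov resolvent on $\cC=C(\bK)$, and $\alpha\check R_\alpha\to I$ strongly. The Hille-Yosida theorem provides a Feller process $Y$ on $\bK$ with this resolvent. Both $\iota(\check X)$ under $\bP_x$ and $Y$ started at $\iota(x)$ are c\`adl\`ag $(\check R_\alpha,\iota(x))$-processes, and Lemma~\ref{LM41} applies.
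\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMB}]
Assume (1). By Lemma~\ref{LM31}, $S=E$ is invariant. Take a saturated set, enumerate it as $(p_k)$, and choose $\eps_k$ with $\sum_k\eps_k\|p_k\|\leq\eps$. Proposition~\ref{PRO42} gives (3). Clearly (3) implies (2).

Assume (2), with clock $A$ and injection $\iota$. By the strong Markov property of $X$, the c\`adl\`ag process $\iota(\check X)$ is Markov with respect to $\sG_t:=\sF_{A^{-1}(t)}$. Its semigroup is Feller, so it is quasi-left-continuous for this filtration. Let $T>0$ be bounded and predictable, announced by $(T_n)$. The $\sG_t$-stopping times $A_{T_n}$ increase to $A_T$, and hence $\iota(X_T)=\lim_n\iota(X_{T_n})$ a.s. The inverse of a Borel injection between Lusin spaces is Borel. Therefore $X_T$ is $\sF_{T-}$-measurable, which is (1).
\end{proof}

\section{Absolutely continuous time changes}\label{SEC5}

In this section $X$ is special, $S=E$, and $\mu$ is a probability measure on $E$. All the $A^p$ are continuous. We look for a controlling sequence whose additive functionals are absolutely continuous and seldom increase.

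\begin{lemma}\label{LM51}
For $p\in\cS$ and $\delta>0$ there exist a Borel set $G$ and a bounded Borel function $f\geq0$ such that
\[
0\leq W_p1_{G^c}-R_1f\leq\delta,\qquad\bP_\mu(X_t\in G\text{ for some }t\leq1/\delta)\leq\delta.
\]
\end{lemma}
\begin{proof}
For $n>1$, let $w_n(x):=\bE_x\int_0^\infty e^{-nt}dA^p_t$. The function $w_n=p-(n-1)R_np$ is Borel and right continuous along paths. Put
\[
\xi_n:=\sup_{t\leq1/\delta}\int_t^\infty e^{-n(s-t)}dA^p_s\leq e^{1/\delta}\int_0^\infty e^{-s}dA^p_s.
\]
As $A^p$ is continuous, Dini's theorem gives $\xi_n\downarrow0$ a.s., and so $\bE_\mu\xi_n\to0$. For $t\leq1/\delta$ we have $w_n(X_t)\leq\bE_\mu[\xi_n|\sF_t]$. Fix $n$ with $\bE_\mu\xi_n\leq\delta^2$ and let $G:=\{w_n>\delta\}$. Doob's maximal inequality gives the second assertion.

Let $q(x):=\bE_x\int_0^\infty e^{-nt}1_{G^c}(X_t)dA^p_t\leq w_n(x)$, and let $T$ be the entrance time of $G^c$. By right continuity, $w_n(X_T)\leq\delta$ on $\{T<\infty\}$. Hence $q(x)=\bE_x[e^{-nT}q(X_T)]\leq\delta$ for all $x$. The resolvent equation for potentials shows that $q=W_p1_{G^c}-(n-1)R_nW_p1_{G^c}$ is Borel, and that $W_p1_{G^c}=q+(n-1)R_1q$. Take $f:=(n-1)q$.
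\end{proof}

\begin{lemma}\label{LM52}
For $p\in\cS$ and $\delta>0$ there exist a Borel function $g_{p,\delta}:E\to[0,\infty]$ with $R_1g_{p,\delta}\leq p$, a bounded Borel function $f$ and an absorbing Borel set $E_{p,\delta}$ carrying $\mu$ such that
\[
|p-R_1g_{p,\delta}-R_1f|\leq2\delta\ \text{ on }E_{p,\delta},\qquad\bP_\mu\Big(\int_0^{1/\delta}g_{p,\delta}(X_t)dt>0\Big)\leq\delta.
\]
If $R_1(x,\cdot)\ll\mu R_1$ for all $x$, then $E_{p,\delta}=E$.
\end{lemma}
\begin{proof}
Let $p^0:=p$. For $k\geq1$, apply Lemma~\ref{LM51} to $p^{k-1}$ and $\delta2^{-k}$ to obtain $G_k$ and $f_k$, and put
\[
p^k:=W_{p^{k-1}}1_{G_k}=W_p1_{G_1\cap\dots\cap G_k}\in\cS.
\]
Then $0\leq p^{k-1}-p^k-R_1f_k\leq\delta2^{-k}$. With $\varphi:=\sum_kf_k$ and $p^\infty:=W_p1_{\cap_kG_k}$, summation gives
\[
0\leq p-p^\infty-R_1\varphi\leq\delta.
\]
The set $\cap_kG_k$ is $\bP_\mu$-a.s. never visited, so $\mu(p^\infty)=0$. As $p^\infty$ is $1$-excessive, $E_{p,\delta}:=\{p^\infty=0\}$ is absorbing, and it carries both $\mu$ and $\mu R_1$. Under the absolute continuity assumption it follows that $R_\alpha p^\infty\equiv0$ for all $\alpha$, and hence $p^\infty\equiv0$.

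Now apply Lemma~\ref{LM51} once more, to $R_1\varphi\in\cS$ and $\delta$. We get $G$ and $f$ with $0\leq R_1(\varphi1_{G^c})-R_1f\leq\delta$. The function $g_{p,\delta}:=\varphi1_G$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMC}]
Choose a saturated set $\cS_0$ that is also stable under the operations $p\mapsto R_1g_{p,1/j}$, $j\geq1$. Let $E_0$ be the intersection of the sets $E_{p,1/j}$ over $p\in\cS_0$ and $j\geq1$. It is absorbing and carries $\mu$. By Lemma~\ref{LM31} it is invariant, and the restrictions to $E_0$ of the elements of $\cS_0$ form a saturated set.

Let $(q_k)_{k\geq1}$ list every element of $\cS_0$ infinitely often. Choose $\delta_k\leq\eps2^{-k}$ of the form $1/j$, and put $g_k:=g_{q_k,\delta_k}$ and $p_k:=R_1g_k$. By Lemma~\ref{LM52}, $(p_k)$ controls $\cS_0$ on $E_0$. Choose $\eps_k>0$ with $\sum_k\eps_k\|p_k\|\leq\eps$, and set $g:=1+\sum_k\eps_kg_k$. Then $R_1(g-1)\leq\eps$. The process spends no time in $\{g=\infty\}$, so we may redefine $g:=1$ there. By Lemma~\ref{LM32}, $t+B_t=\int_0^tg(X_s)ds$, and (1) follows from Proposition~\ref{PRO42} with $S=E_0$. Finally, $\bP_\mu(B_{1/\eps}>0)\leq\sum_k\delta_k\leq\eps$, which is (2).
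\end{proof}

\begin{proof}[Proof of Corollary~\ref{CORD}]
Sufficiency is part of Theorem~\ref{THMB}. For necessity, apply Theorem~\ref{THMC} with a measure $\mu$ charging every state of $I$. Then $E_0=E$, and only the values $g_i$ of $g$ on $I$ matter.

The set of $t$ such that $\bP_i(\check X_t\in I)=1$ for all $i\in I$ has full Lebesgue measure and is stable under addition. So it contains every $t>0$, and $\check X$ is an honest chain on $I$. Let $q_i:=-q_{ii}>0$ and let $\sigma$ be the exit time of $X$ from $i$. For $j\neq i$,
\[
p_{ij}(t)=\int_0^tq_ie^{-q_is}\,\bE_iP_{t-s}(X_\sigma,\{j\})\,ds.
\]
Since $P_s(y,\{j\})\to1_{\{y=j\}}$ as $s\downarrow0$, we get $q_{ij}=q_i\bP_i(X_\sigma=j)$. The same computation applies to $\check X$, which has the same exit distribution and the holding rate $q_i/g_i$. States with $q_i=0$ remain absorbing.
\end{proof}

\section{Right processes as traces of Feller processes}\label{SEC6}

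Let $Z$ be a Feller process on $\bM$ with resolvent $R^Z_\alpha$. For $u\in C(\bM)$ and a bounded Borel function $h$, we write $\sL u=h$ if $u=R^Z_1(u-h)$. In this case $u(Z_t)-\int_0^th(Z_s)ds$ is a martingale. The following criterion will be used twice.

\begin{lemma}\label{LM61}
Let $\bK\subset\bM$ be closed and let $(R_\alpha)_{\alpha>0}$ be operators on $C(\bK)$. Assume that
\begin{itemize}
\item[(a)] $\sL w=w1_\bK-1_{\bM\setminus\bK}$ for some $w\in C(\bM)$;
\item[(b)] for $\alpha>0$ and $f\in C(\bK)$, the function $R_\alpha f$ has an extension $u\in C(\bM)$ with $\sL u=(\alpha R_\alpha f-f)1_\bK$.
\end{itemize}
Then the trace on $\bK$ of $Z$ started at $z\in\bK$ is an $(R_\alpha,z)$-process.
\end{lemma}
\begin{proof}
We use the notation \eqref{eq:trace}. By (a),
\[
e^{-C_t}w(Z_t)+\int_0^te^{-C_s}1_{\bM\setminus\bK}(Z_s)ds
\]
is a martingale. Hence $\bE\int_0^\infty e^{-C_s}ds\leq1+2\|w\|$, and $C_\infty=\infty$ a.s. By (b),
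\[
e^{-\alpha C_t}u(Z_t)+\int_0^te^{-\alpha C_s}f(Z_s)dC_s
\]
is a bounded martingale. Its initial value is $R_\alpha f(z)$ and its limit is $\int_0^\infty e^{-\alpha s}f(Z_{\tau_s})ds$. Optional stopping at $\tau_t$ gives the assertion.
\end{proof}

Now let $X$ be any right process. Apply Section~\ref{SEC32} with $S=\bF$, taking for $(p_k)$ an enumeration of a saturated set. Put $\bK':=\bK\times[0,1]$ and identify $\bK$ with $\bK\times\{0\}$. For a function $h(z,s)$ on $\bK'$, write $h_0:=h(\cdot,0)$ and $\bar h:=\int_0^1h(\cdot,s)ds$. Primes on functions denote derivatives in $s$. Let $\sA$ be the linear space of pairs $(u,h)$ of functions in $C(\bK')$ such that
\begin{equation}\label{eq:whisker}
u''=h,\qquad u'(\cdot,1)=0,\qquad u_0=R_1(u_0-h_0)-W\bar h.
\end{equation}

\begin{theorem}\label{THM62}
The space $\sA$ is the graph of the generator of a Feller process $Y$ on $\bK'$. For $x\in E$, the trace on $\bK$ of $Y$ started at $\iota(x)$ has the law of $\iota(X)$ under $\bP_x$. If $X$ is symmetric with respect to a finite measure $\pi$, then $Y$ is symmetric with respect to a finite measure whose restriction to $\bK$ is $\pi\circ\iota^{-1}$.
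\end{theorem}
\begin{proof}
Firstly, we compute the resolvent. Let $G_\alpha$ be the resolvent of $d^2/ds^2$ on $[0,1]$, with a Dirichlet condition at $0$ and a Neumann condition at $1$. Put
\[
\phi_\alpha(s):=\frac{\cosh(\sqrt\alpha(1-s))}{\cosh\sqrt\alpha}=1-\alpha G_\alpha1(s),\qquad\kappa:=\sqrt\alpha\tanh\sqrt\alpha=\alpha\int_0^1\phi_\alpha ds.
\]
Given $f\in C(\bK')$, we look for $(u,h)\in\sA$ with $\alpha u-h=f$. The first two conditions in \eqref{eq:whisker} mean that $u=G_\alpha f+\phi_\alpha u_0$. Green's identity then gives
\[
\bar h=-u'(\cdot,0)=\kappa u_0-\overline{\phi_\alpha f}.
\]
Since $h_0=\alpha u_0-f_0$, the third condition is \eqref{eq:main} for $u_0$, with data $(f_0,\overline{\phi_\alpha f})$. By Proposition~\ref{PRO34} there is exactly one solution, namely
\begin{equation}\label{eq:RY}
u=R^Y_\alpha f:=G_\alpha f+\phi_\alpha\,U_{\alpha,\kappa}\big(f_0,\overline{\phi_\alpha f}\big).
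\end{equation}
These operators are positive. By uniqueness they satisfy the resolvent equation, and $\alpha R^Y_\alpha1=1$ because $(1,0)\in\sA$.

Secondly, we prove strong continuity. As $\alpha\to\infty$ we have $\kappa\to\infty$, and the probability densities $\alpha\phi_\alpha/\kappa$ concentrate at $0$. So $(\alpha/\kappa)\overline{\phi_\alpha f}\to f_0$ uniformly. By \eqref{eq:bound} and Proposition~\ref{PRO34}~(2), $\alpha u_0\to f_0$ uniformly. Moreover,
\[
\alpha u-f=(\alpha G_\alpha-I)(f-f_0)+\phi_\alpha(\alpha u_0-f_0).
\]
The functions $f(z,\cdot)-f_0(z)$ form a compact subset of $C_0((0,1])$, on which the contractions $\alpha G_\alpha$ converge to $I$ uniformly. Thus $\alpha R_\alpha^Yf\to f$ uniformly, and the Hille-Yosida theorem gives $Y$.

Thirdly, we identify the trace. By the Riesz theorem, $U_{\alpha,\kappa}$ is given by a pair of kernels on $\bK$, so that \eqref{eq:RY} extends to bounded Borel $f$. Suppose that $u\in C(\bK')$, that $h$ is bounded and Borel with $h_0,\bar h\in C(\bK)$, and that \eqref{eq:whisker} holds with $u''=h$ required only for $s>0$. The computation in the first step still gives $u=R^Y_1(u-h)$, that is, $\sL u=h$. Hence condition (a) of Lemma~\ref{LM61} holds with $w(z,s):=W1(z)+s-s^2/2$. Condition (b) holds with $u(z,s):=R_\alpha f(z)$, by the resolvent equation. As $\iota(X)$ is an $(R_\alpha,\iota(x))$-process under $\bP_x$, Lemmas~\ref{LM41} and \ref{LM61} identify the trace.

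Finally, let $X$ be $\pi$-symmetric, and let $\nu$ be the finite measure $\pi W$. We regard $\pi$ and $\nu$ as measures on $\bK$. If $v=R_1a+Wb$ and $v^*=R_1a^*+Wb^*$ with $a,b,a^*,b^*\in\cC$, then
\begin{equation}\label{eq:recip}
\pi(av^*)+\nu(bv^*)=\pi(a^*v)+\nu(b^*v).
\end{equation}
Indeed, for $q=W_pc$ and $q^*=W_{p^*}c^*$ with $c,c^*\geq0$, Lemma~\ref{LM32} gives
\[
\pi(W_p(cq^*))=\pi(W_qq^*)=\pi(W_{q^*}q)=\pi(W_{p^*}(c^*q)),
\]
and \eqref{eq:recip} follows by bilinearity, uniform convergence and $\pi R_1=\pi$. Let $(u,h)$ and $(u^*,h^*)$ belong to $\sA$. By \eqref{eq:whisker} and \eqref{eq:recip}, $\pi(h_0u_0^*)+\nu(\bar hu_0^*)$ is symmetric in the two pairs. For $\pi':=\pi\otimes\delta_0+\nu\otimes ds$, integration by parts gives
\[
\pi'(hu^*)=\pi(h_0u^*_0)+\nu(\bar hu_0^*)-\int_\bK\int_0^1u'\,(u^*)'\,ds\,d\nu,
\]
which is symmetric as well. So the generator, the resolvent and the semigroup of $Y$ are $\pi'$-symmetric.
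\end{proof}

\section{Feller processes as traces of diffusions}\label{SEC7}

In this section $Y$ is an arbitrary Feller process on a compact metric space $(\bK,d)$, with resolvent $R_\alpha$ and generator $L$. Let
\[
\bM:=\{(1-s)\delta_x+s\delta_y: x,y\in\bK,\ 0\leq s\leq1\}
\]
with the weak topology. This is a compact metrizable space, in which $\bK$ is embedded as the closed set of Dirac measures. We write functions on $\bM$ as $u(x,y,s)$, and primes again denote derivatives in $s$. Such a function is continuous on $\bM$ if and only if it is continuous on $\bK\times\bK\times[0,1]$. A point of $\bM\setminus\bK$ has exactly two representations, $(x,y,s)$ and $(y,x,1-s)$.

\begin{theorem}\label{THM71}
There is a Feller diffusion $Z$ on $\bM$ whose trace on $\bK$ has the law of $Y$, for every starting point in $\bK$. If $Y$ is symmetric with respect to a finite measure $\pi$, then $Z$ is symmetric with respect to a finite measure whose restriction to $\bK$ is $\pi$.
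\end{theorem}

\subsection{The speed on the segments}

For $n\geq1$ put $N_n:=n^2R_n$, and for a function $\Phi$ on $\bK\times \bK$ write $N_n\Phi(x):=\int N_n(x,dy)\Phi(x,y)$. Let $Y^n$ be the Feller process whose generator is the Yosida approximation
\[
L_nv(x):=\int N_n(x,dy)(v(y)-v(x)).
\]
Put $Y^\infty:=Y$ and $L_\infty:=L$. The operators $R^n:=(1-L_n)^{-1}$ converge strongly to $R^\infty=R_1$. By Theorem~\ref{THMEK}, the law $\bP^n_x$ of $Y^n$ on the Skorohod space depends continuously on $(n,x)$ in the compact space $\{1,2,\dots,\infty\}\times\bK$.

\begin{lemma}\label{LM72}
There is a continuous symmetric function $m:\bK\times\bK\to[0,1]$, vanishing exactly on the diagonal, such that the operators
\[
J_n\Phi(x):=\bE^n_x\sum_{t>0}e^{-t}(m\Phi)(Y^n_{t-},Y^n_t),\quad 1\leq n\leq\infty,
\]
map $C(\bK\times\bK)$ to $C(\bK)$, satisfy $\|J_n\|\leq1$, and converge strongly to $J_\infty$.
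\end{lemma}
\begin{proof}
Fix $\delta>0$ and let $\sigma_1<\sigma_2<\cdots$ be the times of the jumps of size at least $\delta$. The family $\{\bP^n_x\}$ is tight, and the paths in a compact subset of the Skorohod space are equicontinuous at time $0$. So there is $t_0>0$ with $\bP^n_x(\sigma_1\leq t_0)\leq1/2$ for all $n$ and $x$. By the strong Markov property, $\bE^n_xe^{-\sigma_k}\leq\gamma^k$, where $\gamma:=(1+e^{-t_0})/2<1$. Hence $\Sigma_\delta:=\sum_ke^{-\sigma_k/2}$ has $L^2(\bP^n_x)$-norm at most $b_\delta:=\sum_k\gamma^{k/2}$.

Let $\Psi\in C(\bK\times\bK)$ vanish on $\{d\leq\delta\}$, and let $\chi$ be continuous with compact support in $[0,\infty)$. The functional $\omega\mapsto\sum_t\chi(t)\Psi(\omega_{t-},\omega_t)$ is continuous on the Skorohod space. It is bounded by $\|\Psi\|\sup_t|e^{t/2}\chi(t)|\cdot\Sigma_\delta$, and so it is uniformly integrable. Its expectation is therefore continuous in $(n,x)$. The same bound allows us to pass uniformly to $\chi(t)=e^{-t}$. Now take
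\[
m:=\sum_{k\geq1}\frac{2^{-k}}{1+b_{1/k}}\big(1\wedge(d-1/k)^+\big).
\]
Then $\|J_n\|\leq1$, and $J_n\Phi(x)$ is a uniformly convergent series of continuous functions of $(n,x)$. Joint continuity on a compact space gives the strong convergence.
\end{proof}

For finite $n$, the compensation formula for the jumps of $Y^n$ reads
\begin{equation}\label{eq:comp}
J_n\Phi=R^nN_n(m\Phi).
\end{equation}

\subsection{Infinitesimal generators}

For bounded Borel functions $v$ on $\bK$ and $h$ on $\bM$, define
\begin{align*}
Hv(x,y,s)&:=(1-s)v(x)+sv(y),\\
Gh(x,y,s)&:=m(x,y)\int_0^1(s\wedge r-sr)h(x,y,r)\,dr,\\
\Pi h(x,y)&:=\int_0^1(1-r)h(x,y,r)\,dr.
\end{align*}
Then $Hv$ and $Gh$ are functions on $\bM$. We have $Gh=0$ on $\bK$, $(Gh)''=-mh$ and $(Gh)'(\cdot,\cdot,0)=m\Pi h$. The kernels
\[
V_n:=HJ_n\Pi+G,\quad1\leq n\leq\infty,
\]
preserve $C(\bM)$, satisfy $\|V_n\|\leq\frac12+\frac18$, and converge strongly on $C(\bM)$ to $V_\infty$. Note that $V_nh$ does not depend on the values of $h$ on $\bK$. Let $\sA_n$ be the space of pairs $(u,h)$ of functions in $C(\bM)$ such that
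\begin{equation}\label{eq:cable}
u=HR^n\big((u-h)|_\bK\big)-V_nh.
\end{equation}
For finite $n$, \eqref{eq:comp} shows that this equation says $u=Hv-Gh$ and $h|_\bK=L_nv-N_n(m\Pi h)$, where $v=u|_\bK$. Equivalently,
\begin{equation}\label{eq:walsh}
u''=mh\ \text{ on }\bM\setminus\bK,\qquad h(x)=\int N_n(x,dy)\,u'(x,y,0)\ \text{ for }x\in\bK.
\end{equation}

\begin{lemma}\label{LM73}
For $1\leq n\leq\infty$, the space $\sA_n$ is the graph of the generator of a Feller process $Z^n$ on $\bM$. For each starting point, $Z^n$ converges in law to $Z^\infty$ on the Skorohod space. If $u\in C(\bM)$ and a bounded Borel function $h$ satisfy \eqref{eq:cable}, then $\sL u=h$ for $Z^n$.
\end{lemma}
\begin{proof}
For $f\in C(\bM)$ there is exactly one pair in $\sA_n$ with $u-h=f$. It is given by
\begin{equation}\label{eq:Theta}
u=\Theta_nf:=(I+V_n)^{-1}\big(HR^n(f|_\bK)+V_nf\big).
\end{equation}
The Neumann series shows that $\Theta_n\to\Theta_\infty$ strongly.

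Let $n<\infty$ and $(u,h)\in\sA_n$. At a maximum point of $u$ in $\bM\setminus\bK$ we have $u''\leq0$. At a maximum point $x\in\bK$ we have $u'(x,y,0)\leq0$ for all $y$. In both cases $h\leq0$ at that point, by \eqref{eq:walsh}. Hence
\begin{equation}\label{eq:max}
\min(\alpha u-h)\leq\alpha u\leq\max(\alpha u-h),\quad\alpha>0.
\end{equation}
Every pair in $\sA_\infty$ is a uniform limit of pairs in $\sA_n$, so \eqref{eq:max} holds for $n=\infty$ too. Now let $n\leq\infty$. If $\alpha u-h=f$ is solvable in $\sA_n$ for all $f$, then by \eqref{eq:max} and a Neumann series the same is true for every parameter in $(0,2\alpha)$. Starting from $\alpha=1$, we obtain a Markov resolvent on $C(\bM)$ whose value at $1$ is $\Theta_n$.

Both sides of \eqref{eq:Theta} are given by finite signed kernels, so the formula extends to bounded Borel $f$. Consequently $u=\Theta_n(u-h)$ for all bounded Borel solutions of \eqref{eq:cable}.

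It remains to show that $\Theta_nC(\bM)$ is dense. Let $v$ belong to the domain of $L_n$. Let $\psi\in C(\bM)$ have a continuous derivative $\psi''$ and vanish whenever $d(x,y)\wedge s\wedge(1-s)$ is small enough. Put
\[
u:=Hv+\psi,\qquad h:=L_nv\ \text{ on }\bK,\qquad h:=\psi''/m\ \text{ on }\bM\setminus\bK.
\]
Then $h$ is bounded, $Gh=-\psi$ and $m\Pi h=0$. So \eqref{eq:cable} holds, and $u=\Theta_n(u-h)$. If a signed measure $\lambda$ annihilates $\Theta_nC(\bM)$, then the measure $\lambda\Theta_n$ is zero, and hence $\lambda(u)=0$. But these functions $u$ are dense in $C(\bM)$. Indeed, for $f\in C(\bM)$ the function $f-H(f|_\bK)$ vanishes on $\bK$. It can be cut off near $\bK$ and then convolved in $s$ with an even mollifier. Thus $\lambda=0$, and the range is dense. The Hille-Yosida theorem and Theorem~\ref{THMEK} complete the proof.
\end{proof}

\begin{lemma}\label{LM74}
For $1\leq n\leq\infty$, the paths of $Z^n$ are a.s. continuous.
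\end{lemma}
\begin{proof}
The continuous paths form a closed subset of the Skorohod space. By Lemma~\ref{LM73} we may therefore assume that $n<\infty$.

Fix $v\in C(\bK)$ and $a<b$. Put $\eta:=(b-a)/2$ and $\phi(r):=((r-a-\eta)^+)^3$. Choose $\delta>0$ such that $|v(x)-v(y)|\leq\eta/2$ when $d(x,y)\leq2\delta$. Let $\theta:\bK\times\bK\to[0,1]$ be continuous and symmetric, equal to $0$ on $\{d\leq\delta\}$ and to $1$ on $\{d\geq2\delta\}$. Then
\[
u:=\theta\cdot\phi(Hv)+(1-\theta)\cdot H(\phi\circ v)
\]
is a non-negative continuous function on $\bM$. It vanishes on the open set $O:=\{Hv<a\}$ and is strictly positive on $\{Hv>b\}$. Since $u''=0$ on $\{d\leq\delta\}$, \eqref{eq:walsh} defines a bounded Borel function $h$. We have $\sL u=h$ by Lemma~\ref{LM73}, and $h=0$ on $O$.

For rational $r\geq0$, let $\sigma_r$ be the first time after $r$ at which $Z^n$ is outside $O$. Optional stopping gives $\bE[u(Z^n_{\sigma_r\wedge t});Z^n_r\in O]=0$ for $t>r$. Hence $Hv(Z^n_{\sigma_r})\leq b$ a.s. on $\{Z^n_r\in O,\ \sigma_r<\infty\}$. A time $t$ with $Hv(Z^n_{t-})<a$ and $Hv(Z^n_t)>b$ would equal $\sigma_r$ for a rational $r$ with $Z^n_r\in O$. So a.s. there is no such time. Let $a,b$ run through the rationals and $v$ through a countable dense subset of $C(\bK)$. If $z\neq z'$ in $\bM$, then $Hv(z)<a<b<Hv(z')$ for one of these triples. Therefore $Z^n$ has no jumps.
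\end{proof}

\subsection{Identification of the trace}

\begin{proof}[Proof of Theorem~\ref{THM71}]
By Lemmas~\ref{LM73} and \ref{LM74}, $Z:=Z^\infty$ is a Feller diffusion. We check the conditions of Lemma~\ref{LM61} by means of \eqref{eq:cable}, recalling that $V_\infty h$ ignores the values of $h$ on $\bK$. Condition (a) holds with $w:=V_\infty1$. Condition (b) holds with $u:=HR_\alpha f$, by the resolvent equation. By Lemma~\ref{LM41}, the trace has the law of $Y$.

Suppose that $Y$ is $\pi$-symmetric. Define finite measures on $\bM$ by
\[
\pi_n(h):=\pi(h|_\bK)+\pi(J_n\Pi h),\quad1\leq n\leq\infty.
\]
They restrict to $\pi$ on $\bK$, and $\pi_n\to\pi_\infty$ weakly. For finite $n$, the measure $\rho_n(dx,dy):=\pi(dx)N_n(x,dy)$ is symmetric and $\pi R^n=\pi$. By \eqref{eq:comp} and the identity $h(y,x,s)=h(x,y,1-s)$,
\[
\pi_n(h)=\pi(h|_\bK)+\frac12\iint_0^1mh\,ds\,d\rho_n.
\]
Let $(u,h)$ and $(u^*,h^*)$ belong to $\sA_n$. We insert \eqref{eq:walsh} and integrate by parts in $s$. Since $u'(x,y,1)=-u'(y,x,0)$, the boundary terms cancel the integral over $\bK$, and
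\[
\pi_n(hu^*)=-\frac12\iint_0^1u'\,(u^*)'\,ds\,d\rho_n.
\]
Thus $\pi_n(f\,\Theta_nf^*)=\pi_n(f^*\,\Theta_nf)$ for $f,f^*\in C(\bM)$. Letting $n\to\infty$, we see that $\Theta_\infty$ is $\pi_\infty$-symmetric. Hence so are the generator and the semigroup of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THMA}]
Let $Y$ be the Feller process on $\bK'=\bK\times[0,1]$ given by Theorem~\ref{THM62}. Let $Z$ be the Feller diffusion on $\bM\supset\bK'$ obtained by applying Theorem~\ref{THM71} to $Y$. Write $C$ and $C'$ for the occupation times of $Z$ in $\bK$ and $\bK'$, and $C''$ for the occupation time in $\bK$ of the trace of $Z$ on $\bK'$. A change of variables gives $C=C''\circ C'$. These functions are continuous, so their right continuous inverses compose. Thus the trace of $Z$ on $\bK$ is the trace on $\bK$ of its trace on $\bK'$. Started at $\iota(x)$, it has the law of $\iota(X)$ under $\bP_x$. Assertion (1) follows from the symmetry statements of the two theorems. For (2), apply Theorem~\ref{THM71} directly to $X$.
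\end{proof}

\appendix

\section{Classical results on Ray and Feller processes}\label{APPA}

Let $X$ be a conservative Borel right process on a Lusin space $E$. Its Ray-Knight compactification has the following properties; see \cite{G75}, \cite{S88} and \cite[Chapter 8]{CW05}.
\begin{itemize}
\item[(R1)] The set $E$ is a Borel subset of a compact metric space $\bF$, with unchanged Borel structure. The process extends to a strong Markov process with c\`adl\`ag paths in $\bF$ and with a Borel Markov semigroup $(P_t)_{t\geq0}$. At all times $t\geq0$ it lies in the Borel set $D:=\{x:P_0(x,\cdot)=\delta_x\}$, on which it is a Borel right process. The set $E\subset D$ is absorbing, and $\bP_x=\int P_0(x,dy)\bP_y$ for all $x\in\bF$.
\item[(R2)] If $T$ is predictable with $0<T<\infty$ and $f$ is bounded and Borel, then $\bE_x[f(X_T)|\sF_{T-}]=P_0f(X_{T-})$.
\item[(R3)] There are non-negative functions $r_k\in C(\bF)$, $k\geq1$, which separate the points of $\bF$ and satisfy $e^{-t}P_tr_k\leq r_k$ for $t\geq0$. On $E$, each $r_k$ is obtained by finitely many sums and minima from functions $R_\alpha f$ with $f\geq0$ bounded and Borel.
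\end{itemize}
We also use the representation of potentials; see \cite[Chapter IV]{S88}.
\begin{itemize}
\item[(R4)] If $p$ is a bounded $1$-excessive function of a conservative right process, then $p(X)$ is a.s. c\`adl\`ag. There is a predictable additive functional $A$, unique up to indistinguishability, such that $p(x)=\bE_x\int_{(0,\infty)}e^{-t}dA_t$ for all $x$.
\end{itemize}
The last result combines the Trotter-Kato theorem with \cite[Chapter 4, Theorem 2.5]{EK86}.

\begin{theorem}\label{THMEK}
Let $Y^n$, $1\leq n\leq\infty$, be Feller processes on a compact metric space. If the $1$-resolvent of $Y^n$ converges strongly to that of $Y^\infty$, and $Y^n_0\to Y_0^\infty$ in law, then $Y^n\to Y^\infty$ in law on the Skorohod space.
\end{theorem}

\end{document}
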